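# Polar lattices are simultaneously good: a short proof by concentration of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yuan, Lyu, Ling and Bai constructed polar lattices that are good for both the Gaussian channel and quantization, by chaining channel codes to source codes. We give a short, complete proof of their theorem that analyses no quantizer. A lattice that is decodable at the Poltyrev limit is automatically a good quantizer if it has a fundamental box whose sides have bounded third moment. Polar lattices have such a box. The proof also shows that chaining is unnecessary.

## 1. Introduction

Let $\Lambda\subset\mathbb R^n$ be a lattice with Voronoi cell $\mathcal V$ and covolume $\det\Lambda$. With $X$ uniform on $\mathcal V$, put
$$P_e(\Lambda,s)=\Pr[\mathcal N(0,s^2I_n)\notin\mathcal V],\qquad G(\Lambda)=\frac{\mathbb E|X|^2}{n(\det\Lambda)^{2/n}}.$$
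A sequence of lattices with $n\to\infty$ is:

- *AWGN-good* if, for each fixed $\varepsilon\in(0,1)$, the noise level $s$ with $P_e(\Lambda,s)=\varepsilon$ satisfies $(\det\Lambda)^{2/n}/s^2\to2\pi e$;
- *quantization-good* if $G(\Lambda)\to1/(2\pi e)$;
- *simultaneously good* if it is both.

**Previous results.** Erez, Litsyn and Zamir [2] proved that simultaneously good lattices exist. Simpler and sharper arguments are due to Ordentlich and Erez [3] and Ordentlich [4]. These use random lattices.

Polar lattices are explicit. Those designed for channel coding are AWGN-good [6, 7], by the multilevel method of Forney, Trott and Chung [5]. Those designed for source coding are quantization-good [8]. The main theorem of Liu, Yuan, Lyu, Ling and Bai [1, Theorem 2] says that a lattice $\widehat\Lambda$ chaining the two designs is simultaneously good.

The only proof of that theorem I know is the sketch in [1]. It uses a finite-length scaling law for polar codes [9] and a total variation analysis of a randomized quantizer, with $N^3$ blocks of length $N$. It then follows [8], which needs a discrete Gaussian test channel, flatness factors, MMSE rescaling, fourth-moment estimates, and a passage from Gaussian-source distortion to $G(\Lambda)$.

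**What is new.** The proof below uses none of those tools, and no result from [1] or [5–9]. It needs only Gaussian concentration and the basic theorems on binary polarization. The new steps are a general criterion for simultaneous goodness (Proposition 1) and a tail bound for polarization that is uniform in the block length (Lemma 3). We get the theorem for every polynomial number of blocks, including one. We also show that the ordinary channel-coding polar lattice is already simultaneously good.

**Borrowed ideas.** Proposition 1 applies the "blowing-up" idea of Ahlswede, Gács and Körner and of Marton [14]; see [15] for its use with good channel codes. Gupta and Verdú [16] studied when channel codes serve as source codes. The multistage decoder and the telescoping entropy sum, both reproved here, come from [5]. Tracking the logarithm of the Bhattacharyya parameter, as in Lemma 3, follows Arıkan and Telatar [11].

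## 2. Background and statement

### 2.1 Standard facts

**(GC) Gaussian concentration** [13, Theorem 5.6]. If $F$ is a $q$-Lipschitz function of a standard Gaussian vector, then $\Pr[|F-\mathbb EF|\ge t]\le2e^{-t^2/(2q^2)}$. Integrating gives $\operatorname{Var}F\le4q^2$.

Fix $\sigma>0$. For $\ell\in\mathbb Z$, the *level channel* $W_\ell$ is the binary-input symmetric channel
$$c\in\{0,1\}\ \longmapsto\ 2^\ell c+\xi \pmod{2^{\ell+1}},\qquad \xi\sim\mathcal N(0,\sigma^2).$$
Write $W_\ell^\delta$ for the same channel with variance $\sigma^2+\delta$. It is a degraded version of $W_\ell$. Also $W_\ell$ is a degraded version of $W_{\ell+1}$: halve the output and add independent noise of variance $3\sigma^2/4$.

Let $I(W)$ and $Z(W)$ be the capacity and Bhattacharyya parameter of a binary-input symmetric channel $W$. Let $N=2^m$ and let $\mathbf G_N$ be Arıkan's matrix. Let $Z_i(W)$, for $i\in[N]$, be the Bhattacharyya parameters of the synthetic channels. For $0<\beta<1/2$ put
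$$A(W,\beta)=\{i:Z_i(W)<2^{-N^\beta}\},\qquad S(W,\beta)=\{i:Z_i(W)<1-2^{-N^\beta}\}.$$
Note that $A(W,\beta')\subseteq S(W,\beta)$ for all $\beta,\beta'$. As in [1], we use the following facts in their usual form for channels with continuous output.

**(P1)** [10, 12] The synthetic channels arise from $W$ by the $2^m$ sequences of $m$ operations $W\mapsto W^\pm$. Here $Z(W^+)=Z(W)^2$ and $Z(W)\le Z(W^-)\le2Z(W)$. Degrading $W$ does not decrease $Z(W)$ or any $Z_i(W)$.

**(P2)** [10] Send $u\mathbf G_N$ over a level channel $W$, and reveal the bits of $u$ outside a set $A$. Successive cancellation (SC) recovers $u$ unless the noise lies in an exceptional set of probability at most $\sum_{i\in A}Z_i(W)$. By channel symmetry this set does not depend on $u$, if ties count as errors.

**(P3)** [11, 12] For fixed $W$ and $\beta$, both $A(W,\beta)$ and $S(W,\beta)$ have size $NI(W)+o(N)$.

### 2.2 The lattices

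**Construction D.** Let $C_a\subseteq\dots\subseteq C_{b-1}\subseteq C_b=\mathbb F_2^n$ be linear codes, where $a\le0<b$. Choose any basis $g_1,\dots,g_n$ of $\mathbb F_2^n$ and levels $\ell_i\in[a,b]$ such that $C_\ell=\operatorname{span}\{g_i:\ell_i\le\ell\}$. Regard the $g_i$ as real $0/1$ vectors and set
$$\Lambda=\sum_i2^{\ell_i}\mathbb Z\,g_i+2^b\mathbb Z^n.$$
The $g_i$ have odd determinant. So a sum $\sum t_ig_i$ with $t_i\in2^{\ell_i}\mathbb Z$ lies in $2^\ell\mathbb Z^n$ only if every $t_i\in2^\ell\mathbb Z$. Hence, for $a\le\ell\le b$,
$$\lambda\mapsto2^{-\ell}\lambda\bmod2\quad\text{maps }\Lambda\cap2^\ell\mathbb Z^n\text{ onto }C_\ell.\tag{1}$$

For polar lattices we take, as in [1], $a\to-\infty$, $2^b\ge\sqrt N$ and $r=b-a=O(\log N)$. An example is $b=-a=\lceil m/2\rceil$.

**The plain lattice $\Lambda_N$.** Put $A_\ell=A(W_\ell,1/3)$. These sets increase with $\ell$, by (P1). For $a\le\ell<b$, let $C_\ell$ be spanned by the rows of $\mathbf G_N$ indexed by $A_\ell$. Apply Construction D, with the rows of $\mathbf G_N$ as the basis.

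**The chained lattice $\widehat\Lambda$ of [1].** The parameters are $\beta\in(0,1/2)$, $\delta\in(0,1]$ and a number of blocks $B$. At level $\ell$, let $\mathcal I_s=S(W_\ell^\delta,\beta)$, and let $\mathcal I_c$ consist of the $|\mathcal I_s|$ best indices of $A(W_\ell,\beta)$. Put $\mathtt i_c=\mathcal I_c\setminus\mathcal I_s$ and $\mathtt i_s=\mathcal I_s\setminus\mathcal I_c$.

The code $\widehat C_\ell$ consists of the words $(u^1\mathbf G_N,\dots,u^B\mathbf G_N)$ in which each $u^j$ is supported on $\mathcal I_c\cup\mathcal I_s$ and
$$u^1|_{\mathtt i_c}=0,\qquad u^j|_{\mathtt i_s}=u^{j+1}|_{\mathtt i_c}\quad(j<B),\qquad u^B|_{\mathtt i_s}=0.$$

In [1] it is argued that $\mathcal I_c$ exists and that these codes are nested. We assume neither claim, and adopt two conventions instead.

- If $A(W_\ell,\beta)$ has fewer than $|\mathcal I_s|$ elements, use $\mathcal I_c=\mathcal I_s=A_\ell$ at that level.
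- Define $\widehat\Lambda$ by applying Construction D to the nested codes $C_\ell=\bigcap_{\ell\le k<b}\widehat C_k$.

Neither convention changes anything when the construction of [1] is well defined as written. Remark 2 shows that the first situation does occur.

### 2.3 The theorem

**Theorem.** *Fix $\sigma>0$ and let $N=2^m\to\infty$.*

*(a) The plain polar lattices $\Lambda_N$ are simultaneously good.*

*(b) The chained polar lattices $\widehat\Lambda$ are simultaneously good for every fixed $\beta\in(0,1/2)$, every sequence $\delta\to0$, and every $1\le B\le N^{O(1)}$.*

*In both cases $(\det\Lambda)^{2/n}\to2\pi e\sigma^2$, and multistage SC decoding at noise variance $\sigma^2$ fails with probability at most*
$$rn\,2^{-N^{\beta'}}+n\,e^{-N/(8\sigma^2)}.$$
*Here $n=N$ and $\beta'=1/3$ in (a), while $n=BN$ and $\beta'=\min(\beta,1/3)$ in (b).*

Part (b) is Theorem 2 of [1], together with the error bound from its proof. That proof also needs $\delta\to0$, since it bounds the gap to $2\pi e$ only by a function of $\delta$. Here $\delta$ may tend to zero at any rate.

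## 3. Decodability implies good quantization

A *fundamental box* for $\Lambda$ is a box $\prod_j[0,d_j)$ that contains exactly one point of each coset of $\Lambda$.

**Proposition 1.** *Let $\sigma,M>0$ be fixed. Suppose a sequence of lattices $\Lambda\subset\mathbb R^n$, with $n\to\infty$, satisfies:*

1. *$P_e(\Lambda,\sigma)\to0$;*
2. *$\limsup(\det\Lambda)^{2/n}\le2\pi e\sigma^2$;*
3. *$\Lambda$ has a fundamental box with $\frac1n\sum_jd_j^3\le M$.*

*Then it is simultaneously good, and $(\det\Lambda)^{2/n}\to2\pi e\sigma^2$.*

The idea is that hypotheses 1 and 2 put a fraction $e^{-o(n)}$ of space within distance about $\sigma\sqrt n$ of the lattice. Concentration on the box then forces this distance to be typical.

*Proof.* Consider the shell $T_s=\{x:\big||x|^2/s^2-n\big|\le n^{2/3}\}$. By Chebyshev's inequality, $\mathcal N(0,s^2I_n)$ misses $T_s$ with probability at most $2n^{-1/3}$. On $T_s$ its density is at most $(2\pi es^2)^{-n/2}e^{n^{2/3}/2}$. So for any $s=s_n$ that keeps $P_e(\Lambda,s)$ bounded away from $1$,
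$$\det\Lambda\ \ge\ \operatorname{vol}(\mathcal V\cap T_s)\ \ge\ (2\pi es^2)^{n/2}e^{-o(n)}.\tag{2}$$
Taking $s=\sigma$ and using hypothesis 2 gives $(\det\Lambda)^{2/n}\to2\pi e\sigma^2$.

Now take $s$ with $P_e(\Lambda,s)=\varepsilon$. Since $P_e$ increases with $s$, eventually $s\ge\sigma$. Hypothesis 2 and (2) give $(\det\Lambda)^{2/n}/s^2\to2\pi e$. This is AWGN-goodness.

For quantization, let $f(x)=\operatorname{dist}(x,\Lambda)$ and let $U$ be uniform on the box. The function $f$ is $1$-Lipschitz and $\Lambda$-periodic. By periodicity, $f(U)$ has the law of $|X|$ for $X$ uniform on $\mathcal V$. By (2) with $s=\sigma$ and hypothesis 2,
$$\Pr\big[f(U)\le(\sigma+o(1))\sqrt n\big]\ \ge\ \frac{\operatorname{vol}(\mathcal V\cap T_\sigma)}{\det\Lambda}\ \ge\ e^{-o(n)}.\tag{3}$$

Fix $q>0$ and put $\tau=\sqrt{M/q}$. Obtain $U'$ from $U$ by setting to zero the coordinates with $d_j>q$, and let $F=f(U')$. Then
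$$|F-f(U)|^2\le\sum_{d_j>q}d_j^2\le\tau^2n.$$
Write $U_j=d_j\Phi(\Gamma_j)$, where $\Gamma$ is a standard Gaussian vector and $\Phi$ is the normal distribution function. Since $\Phi$ is $1$-Lipschitz, $F$ is a $q$-Lipschitz function of $\Gamma$.

By (3), $F\le(\sigma+\tau+o(1))\sqrt n$ with probability at least $e^{-o(n)}$. By (GC), a deviation of order $\sqrt n$ from the mean has exponentially small probability. Therefore $\mathbb EF\le(\sigma+\tau+o(1))\sqrt n$, and
$$\big(\mathbb E|X|^2\big)^{1/2}\le\mathbb EF+\sqrt{\operatorname{Var}F}+\tau\sqrt n\le(\sigma+2\tau+o(1))\sqrt n.$$
Letting $n\to\infty$ and then $q\to\infty$ gives $\limsup\mathbb E|X|^2/n\le\sigma^2$. Thus $\limsup G(\Lambda)\le1/(2\pi e)$.

Finally, $G(\Lambda)\ge1/(2\pi e)$ for every lattice. Indeed, the Gaussian maximizes entropy, so $\log\det\Lambda=h(X)\le\frac n2\log(2\pi e\,\mathbb E|X|^2/n)$. ∎

## 4. Construction D

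Say that a code *has error at most $\varepsilon$ on $W_\ell$* if some decoder recovers every codeword whenever the noise avoids a fixed set of probability at most $\varepsilon$. Subcodes inherit this property. Let $\rho_\ell=1-\dim C_\ell/n$, with $\rho_\ell=0$ for $\ell\ge b$.

**Proposition 2.** *Consider Construction D lattices with $n\to\infty$ and $a\to-\infty$. Suppose that:*

- *(Reliability) $C_\ell$ has error at most $\varepsilon_\ell$ on $W_\ell$, and $\eta:=\sum_{a\le\ell<b}\varepsilon_\ell+ne^{-4^b/(8\sigma^2)}\to0$.*
- *(Rate) $\limsup\rho_\ell\le1-I(W_\ell)$ for each fixed $\ell$.*
- *(Tail) $\rho_\ell\le K16^{-\ell}$ for all $\ell\ge a$, with $K$ constant.*

*Then the hypotheses of Proposition 1 hold, and multistage decoding fails with probability at most $\eta$.*

*Proof.* **Decoding.** We receive $y=\lambda+\xi$. If $\lambda\in\Lambda\cap2^\ell\mathbb Z^n$, then by (1), $y\bmod2^{\ell+1}$ is the output of $W_\ell$ on a word of $C_\ell$. Decode this word and subtract from $y$ one of its preimages under (1). The remaining lattice vector lies in $2^{\ell+1}\mathbb Z^n$.

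Do this for $\ell=a,\dots,b-1$, and then round to $2^b\mathbb Z^n$. Since $\Pr[|\xi_j|\ge t]\le e^{-t^2/(2\sigma^2)}$, the procedure recovers every $\lambda$ for all $\xi$ in a set $\Omega$ of probability at least $1-\eta$.

No two points of $\Omega$ are congruent modulo $\Lambda$: if $x,x+\lambda\in\Omega$, then $x+\lambda$ is decoded to both $\lambda$ and $0$. So reduction modulo $\Lambda$ moves $\Omega$ injectively into $\mathcal V$, by translations that do not decrease the Gaussian density. Hence $P_e(\Lambda,\sigma)\le\eta$.

**The box.** Choose coordinate sets $J_a\subseteq\dots\subseteq J_b=[n]$ such that restriction to $J_\ell$ is a bijection $C_\ell\to\mathbb F_2^{J_\ell}$. This is possible because coordinates that are linearly independent on $C_\ell$ remain so on $C_{\ell+1}$. Put $d_j=2^\ell$ for the least $\ell$ with $j\in J_\ell$.

Take any $x\in\mathbb R^n$. For $\ell=a,\dots,b-1$ in turn, use (1) to subtract a vector of $\Lambda\cap2^\ell\mathbb Z^n$ that clears the binary digit $\lfloor x_j/2^\ell\rfloor\bmod2$ for all $j\in J_\ell$. Lower digits are unchanged. Reducing modulo $2^b$ then gives a point of $\prod_j[0,d_j)$.

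For uniqueness, let $\lambda\in\Lambda\setminus\{0\}$, and take the largest $\ell\le b$ with $\lambda\in2^\ell\mathbb Z^n$. By (1), $\lambda_j\ne0$ for some $j\in J_\ell$, so $|\lambda_j|\ge2^\ell\ge d_j$. Hence no two points of the box differ by $\lambda$, and the box is fundamental.

Exactly $\rho_\ell n$ of its sides exceed $2^\ell$. By (Tail),
$$\frac1n\sum_jd_j^3\le1+\sum_{\ell\ge0}8^{\ell+1}\rho_\ell\le1+16K.$$

**The volume.** Let $\varphi$ be the density of $\xi\sim\mathcal N(0,\sigma^2)$, and let $\varphi_\ell(x)=\sum_{t\in\mathbb Z}\varphi(x+2^\ell t)$. The entropy of $\xi\bmod2^\ell$ is $h_\ell=-\mathbb E\log_2\varphi_\ell(\xi)$. Since $\varphi_\ell\ge\varphi$, we have $h_\ell\le h:=\frac12\log_2(2\pi e\sigma^2)$.

With uniform input, the output of $W_\ell$ has density $\varphi_\ell/2$ on $[0,2^{\ell+1})$, and so has entropy $1+h_\ell$. Its entropy given the input is $h_{\ell+1}$. Thus $1-I(W_\ell)=h_{\ell+1}-h_\ell$.

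Fix $k\in\mathbb Z$. Once $a\le k$, the box gives
$$\frac1n\log_2\det\Lambda=\frac1n\sum_j\log_2d_j\le k+\sum_{\ell\ge k}\rho_\ell.$$
By (Tail) we may take the upper limit term by term. Then (Rate) gives
$$\limsup\frac1n\log_2\det\Lambda\le k+\sum_{\ell\ge k}(h_{\ell+1}-h_\ell)\le h+(k-h_k).$$
Now $2^k\varphi_k$ is a Riemann sum of the unimodal density $\varphi$, so it is at most $1+2^k\varphi(0)$. Therefore $k-h_k\le\log_2(1+2^k\varphi(0))$. Letting $k\to-\infty$ proves hypothesis 2. ∎

## 5. Proof of the theorem

For polar codes, (Reliability) and (Rate) come from (P2) and (P3). The next lemma gives (Tail).

**Lemma 3.** *If $0<Z(W)\le2^{-L}$ with $L>0$, then for every $N=2^m$ at most $25N/L^2$ indices lie outside $A(W,1/3)$.*

*Proof.* Choose $i$ uniformly, so that its $m$ signs are independent and uniform. After $j$ steps, let $\nu_j$ be the number of plus signs and $2^{-L_j}$ the Bhattacharyya parameter. By (P1), a plus step leaves $2^{-\nu_j}L_j$ unchanged, and a minus step lowers it by at most $2^{-\nu_j}$.

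If $i\notin A(W,1/3)$, then $L_m\le2^{m/3}$, and so
$$L\ \le\ Y:=2^{m/3}\,2^{-\nu_m}+\sum_{j=1}^m2^{-\nu_j}.$$
We have $\mathbb E\,4^{-\nu_j}=(5/8)^j$ and $\sqrt{5/8}<2^{-1/3}<4/5$. Minkowski's inequality gives $(\mathbb EY^2)^{1/2}\le1+\sum_{j\ge1}(4/5)^j=5$. Hence $\Pr[Y\ge L]\le25/L^2$. ∎

Let $0\le\delta\le1$ and $v=\sigma^2+1$. Rounding the output degrades $W_\ell^\delta$ to a binary symmetric channel with crossover probability $p\le e^{-4^\ell/(8v)}$. So $Z(W_\ell^\delta)\le2\sqrt p$, and Lemma 3 applies with $L=4^\ell/(32v)$ whenever this number is at least $1$. With $K_0=25(32v)^2$ we obtain
$$1-|A(W_\ell^\delta,1/3)|/N\le K_016^{-\ell}\qquad\text{for all }\ell\text{ and }N.\tag{4}$$
(For smaller $\ell$ the right side exceeds $1$.)

**Proof of (a).** By (P2), (Reliability) holds with $\varepsilon_\ell=N2^{-N^{1/3}}$. (Rate) follows from (P3). (Tail) is (4) with $\delta=0$. Apply Propositions 2 and 1. ∎

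**Proof of (b).** Decode the blocks of $\widehat C_\ell$ in the order $B,B-1,\dots,1$. When a block is reached, its bits outside $\mathcal I_c$ are known. By (P2), $\widehat C_\ell$ and its subcode $C_\ell$ have error at most $BN2^{-N^{\beta'}}$. This gives (Reliability).

At level $\ell$, let $\Delta_\ell=A_\ell\setminus(\mathcal I_c\cap\mathcal I_s)$. We claim that
$$|\Delta_\ell|/N\le2K_016^{-\ell},\qquad\text{and}\qquad|\Delta_\ell|/N\to0\ \text{ for each fixed }\ell.\tag{5}$$
If the first convention was used, $\Delta_\ell$ is empty. Otherwise $|\mathcal I_c|=|\mathcal I_s|$ and $\mathcal I_s\supseteq A(W_\ell^\delta,1/3)$, so (4) gives the first claim.

For the second claim, fix $\delta_0>0$. Eventually $\mathcal I_s\supseteq A(W_\ell^{\delta_0},1/3)$. Capacity is continuous in the noise variance, so letting $\delta_0\to0$ in (P3) gives $|\mathcal I_c|=|\mathcal I_s|\ge NI(W_\ell)-o(N)$. But $A_\ell$, $\mathcal I_c$ and $\mathcal I_s$ all lie in $S(W_\ell,\beta)$, which has size $NI(W_\ell)+o(N)$. This proves (5).

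Since $A_\ell\subseteq A_k$ for $k\ge\ell$, the code $C_\ell$ contains every word whose blocks $u^j$ are all supported on $A_\ell\setminus\bigcup_{\ell\le k<b}\Delta_k$. Hence, for $a\le\ell<b$,
$$\rho_\ell\le1-\frac{|A_\ell|}N+\sum_{\ell\le k<b}\frac{|\Delta_k|}N.$$
Now (Tail) follows from (4) and (5). (Rate) follows from (P3), (5) and dominated convergence. Apply Propositions 2 and 1. ∎

## 6. Remarks

**1. The box hypothesis cannot be dropped.** If $\Lambda\subset\mathbb R^n$ satisfies hypotheses 1 and 2 of Proposition 1, so does $\Lambda\oplus n\mathbb Z$. Its last coordinate contributes $n^2/12$ to $\mathbb E|X|^2$, so $G\to\infty$.

**2. Why the first convention is needed.** Take a level with $4^\ell=\Theta(\log N)$ and a large implied constant. Then $Z_i(W_\ell^\delta)\le NZ(W_\ell^\delta)<1/2$ for all $i$, so $S(W_\ell^\delta,\beta)=[N]$. However, $W_\ell$ is degraded from the binary-input Gaussian channel with inputs $0$ and $2^\ell$. The all-minus index therefore has $Z_i(W_\ell)\ge Z(W_\ell)\ge e^{-4^\ell/(8\sigma^2)}=N^{-O(1)}$. So for large $N$ there are fewer than $N$ reliable indices at this level.

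**3. The binary statement.** Theorem 1 of [1] concerns a single chained code, with $\mathrm{BSC}(p)$ and $\mathrm{BSC}(p+\delta)$ in place of $W_\ell$ and $W_\ell^\delta$. We did not need it, but it is also quick. The dimension is $B|\mathcal I_c|-|\mathtt i_c|$, and the error bound is the block-by-block argument above.

For the distortion, encode blocks $1,\dots,B$ in order. In each block before the last, the bits outside $\mathcal I_s$ are already fixed, independently of that block's source. Korada and Urbanke [12] show that if all frozen indices have $Z_i\ge1-2\theta^2$, then SC encoding has expected Hamming distortion at most $p+\delta+2N\theta$, for any frozen values. The last block adds at most $1/B$. The total is at most
$$p+\delta+\sqrt2\,N2^{-N^\beta/2}+1/B.$$
For large $N$, polynomial $B$ and a nontrivial chain ($\mathtt i_s\ne\emptyset$), this is below the bound $p+\delta+4|\mathtt i_s|/B$ of [1].

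**4. Scope.** As in [1], quantization-goodness is a statement about the Voronoi cell. We do not claim that an SC quantizer attains the second moment of the unchained lattice, and we give no rate of convergence for $G$.
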